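# Third-Order Asymptotics for Universal Quantum Hypothesis Testing and Source Coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the quantum Sanov problem, one test must accept $n$ copies of every state in a given family, with error at most $\epsilon$, while rejecting a fixed alternative as often as possible. Universal quantum source coding is the case in which the alternative is the identity operator. The optimal type II error is determined up to a constant factor. For a completely unknown state in dimension $d$, the price of universality is $\frac{d^2-2}{2}\log n$, and it is attained by a test that orders Schur–Weyl sectors by size. For a broad class of other families, the price is the logarithm of a Bures packing number of the least favourable states. The converse uses a mixture over those states. As an application, the smallest subspace that stores all sources of entropy at most $h$ is shown to have third-order coefficient $(d^2+2d-6)/4$ when $\epsilon<1/2$.

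## I. Introduction

A device that tests or stores copies of a quantum state seldom knows that state exactly, and estimating it first disturbs the copies. One therefore seeks a single procedure that works for a whole family of states. Such procedures attain the optimal exponential rates. The polynomial factor that they lose matters at moderate blocklengths, and this paper determines it.

Let $\beta_n$ be the least probability of accepting $\sigma^{\otimes n}$ among tests that accept $\rho^{\otimes n}$ with probability at least $1-\epsilon$. Li [1] and Tomamichel and Hayashi [2] showed that $-\log\beta_n=J_n(\rho)+O(\log n)$, where
$$J_n(\rho)=nD(\rho\|\sigma)+\sqrt{nV(\rho\|\sigma)}\,\Phi^{-1}(\epsilon).\tag{1}$$
For commuting states the next term is $\frac12\log n$ [3]. Cheng and Liu [4] proved that it is never larger.

When $\rho$ is known only to lie in a family, the first-order answer is the quantum Sanov theorem [5]–[7]. Error exponents for composite problems are studied in [8]. Universal compression was introduced by Jozsa and the Horodeckis [9], and second-order optimal universal codes were given in [10]. Recent Schur–Weyl coding schemes for related tasks also leave an unspecified $O(\log n)$ remainder [11]. Hayashi [12] found the exact term $\frac{d^2-1}{2}\log n$ for relative entropy redundancy, which is the criterion for prefix codes. To our knowledge, the logarithmic term at fixed error probability has remained open for both the Sanov problem and universal compression.

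Our approach comes from the classical work of Kosut and Sankar [13], extended to exponential families in [14]. They rank sequences by the size of their type class. They also observe that only sources with nearly the same entropy compete for the same codewords, so that the cost of universality depends on the dimension of a level set. We carry both ideas over to noncommuting hypotheses.

Let $\gamma_n$ be the infimum of $J_n$ over the family. Let $N_n$ be the largest number of its states with $J_n\le\gamma_n+1$ that are pairwise $n^{-1/2}$ apart in Bures distance. Under the conditions of Corollary 11, we prove that
$$-\log\beta_n=\gamma_n+\tfrac12\log n-\log N_n+O(1).\tag{2}$$
Table I lists the resulting coefficients. A single state has $N_n=1$, and serves here only as the reference against which the price is measured.

| Family | Coefficient of $\log n$ | Price |
|---|---|---|
| One state | $1/2$ | $0$ |
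| Diagonal states with $J_n\ge n\Gamma$, $\sigma=I$ [13] | $(3-d)/2$ | $(d-2)/2$ |
| All states with $J_n\ge n\Gamma$ | $(3-d^2)/2$ | $(d^2-2)/2$ |
| States of a $k$-dimensional model with $J_n\ge n\Gamma$ | $(2-k)/2$ | $(k-1)/2$ |
| All states of entropy at most $h$, $\sigma=I$, $\epsilon<1/2$ | $(6-2d-d^2)/4$ | $(d^2+2d-4)/4$ |

*Table I. Third-order coefficients of $-\log\beta_n$. The last three rows are proved in Corollaries 12 and 13.*

Two features of the quantum problem call for new arguments.

1. A mixture of product states has no pointwise density to which Laplace's approximation could be applied. The converse uses instead an operator bound in terms of fidelity.
2. Tests adapted to different states do not commute, so one cannot take their union. We build a single test from the whole family, and control it with an operator that shifts the test statistic while barely moving any state.

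Section II sets up the problem, and Section III relates it to source coding. Section IV collects preliminary results. Section V gives two achievable schemes, and Section VI gives the converse and its consequences. Section VII concludes.

## II. Problem Setup

Logarithms are natural, $\Phi$ is the Gaussian distribution function, and $\|\cdot\|_p$ is the Schatten norm. Let $\mathcal S$ be the set of states on $\mathbb C^d$, $d\ge2$. Fix $\epsilon\in(0,1)$ and a positive definite $\sigma$, not necessarily normalized, with eigenvectors $e_y$ and eigenvalues $s_y$. Write
$$A_\rho=\rho^{\otimes n},\qquad v_\rho=A_\rho^{1/2},\qquad B=\sigma^{\otimes n}.$$
The figure of merit for $\Theta\subset\mathcal S$ is
$$\beta_n(\Theta)=\min\{\operatorname{Tr}BT:\ 0\le T\le I,\ \operatorname{Tr}A_\rho T\ge1-\epsilon\text{ for all }\rho\in\Theta\}.$$
Constants $C,c>0$ may change from line to line. They never depend on $n$, on thresholds, or on individual states of a family. Asymptotic statements hold for all large $n$.

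Let $\rho$ have eigenvectors $a_x$ and eigenvalues $r_x$. The Nussbaum–Szkoła variable [15] equals $\log(r_x/s_y)$ with probability $r_x|\langle a_x|e_y\rangle|^2$. Its mean and variance are the quantities $D(\rho)$ and $V(\rho)$ in (1). Both are continuous on $\mathcal S$, and each moment of the variable is bounded uniformly on $\mathcal S$.

The variable is constant only if $\rho=\sigma\Pi/\operatorname{Tr}\sigma\Pi$ for a projector $\Pi$ commuting with $\sigma$. In that case $D(\rho)=-\log\operatorname{Tr}\sigma\Pi$. We call these finitely many values *exceptional*.

The fidelity is $F(\rho,\rho')=\|\sqrt\rho\sqrt{\rho'}\|_1$, and the Bures distance is $b=\sqrt{2-2F}$. By Uhlmann's theorem, if $gg^\dagger=\rho$, then $b(\rho,\rho')$ is the minimum of $\|g-g'\|_2$ over $g'g'^\dagger=\rho'$. A set is *separated* if its pairwise distances are at least $n^{-1/2}$. Lifting states to matrices $g'$ and comparing Euclidean volumes gives the following fact.

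**(P)** A separated set has at most $C(1+r)^{2d^2}$ points within distance $r/\sqrt n$ of any state. In particular, it has at most $Cn^{d^2}$ points.

For nonempty families $\Theta_n$, put $\gamma_n=\inf_{\Theta_n}J_n$. Let $N_n(u)$ be the largest size of a separated subset of $\{\rho\in\Theta_n:J_n(\rho)\le\gamma_n+u\}$.

**Definition.** The sequence $\Theta_n$ is *regular* if there are $\delta>0$ and a compact $\mathcal K\subset\mathcal S$ such that:

- for large $n$, every $\rho\in\Theta_n$ with $nD(\rho)\le\gamma_n+3\delta n$ lies in $\mathcal K$;
- $V>0$ on $\mathcal K$;
- either no state of $\mathcal K$ commutes with $\sigma$, or every state does.

A fixed compact family is regular if none of its minimizers of $D$ commutes with $\sigma$. When $\sigma=I$, it is regular whenever the minimum of $D$ is not exceptional.

Schur–Weyl duality [16] gives
$$(\mathbb C^d)^{\otimes n}=\bigoplus_\lambda\mathcal U_\lambda\otimes\mathcal P_\lambda,\qquad g^{\otimes n}=\bigoplus_\lambda\pi_\lambda(g)\otimes I,$$
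where $\lambda$ runs over partitions of $n$ with at most $d$ rows. Write $f_\lambda=\dim\mathcal P_\lambda$. We have $\sum_\lambda\dim\mathcal U_\lambda\le(n+1)^{d^2}$ and
$$f_\lambda=\binom n\lambda\prod_{i<j}\frac{\lambda_i-\lambda_j+j-i}{\lambda_i+j-i}\le\binom n\lambda.\tag{3}$$

We use two standard matrix facts [17].

- For $0<\alpha\le1$, the function $\operatorname{Tr}X^\alpha$ is increasing, concave and subadditive on positive semidefinite matrices. It does not decrease under unital channels.
- The ordered singular values of $X$ and $X'$ differ in $\ell_2$ by at most $\|X-X'\|_2$ (Mirsky's inequality).

## III. Universal Source Coding

A fixed-length code in the sense of [9] projects onto a subspace and stores the result. Let $m_n(\Theta)$ be the least rank of a projector $\Pi$ with $\operatorname{Tr}A_\rho\Pi\ge1-\epsilon$ for all $\rho\in\Theta$. For $\sigma=I$, the quantity $-D$ is the von Neumann entropy $H$, and $V$ is the varentropy.

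**Theorem 1.** If $\sigma=I$, then $\beta_n(\Theta)\le m_n(\Theta)\le\beta_n(\Theta)+(n+1)^{d^2}$.

*Proof.* The first inequality is immediate. For the second, average an optimal test over permutations, so that it equals $\bigoplus T_\lambda\otimes I$. For each eigenvector $x$ of $T_\lambda$, with eigenvalue $\tau$, replace $|x\rangle\langle x|\otimes\tau I$ by $|x\rangle\langle x|$ tensored with a projector of rank $\lceil\tau f_\lambda\rceil$. No acceptance probability decreases, since $A_\rho$ acts trivially on $\mathcal P_\lambda$. The trace grows by at most $\sum\dim\mathcal U_\lambda$. ∎

At positive rates, the results below therefore apply to $\log m_n$ as well.

## IV. Preliminary Results

### A. Type Class Size

Let $M=M_n$ act on sector $\lambda$ as the scalar
$$m_\lambda=\prod_i(\lambda_i/n)^{\lambda_i}=e^{-nH(\lambda/n)}.$$
Up to a polynomial factor, $1/m_\lambda$ is the size of the sector. The operator $M$ commutes with every $g^{\otimes n}$, and (3) gives $\operatorname{Tr}M\le(n+1)^{d^2}$.

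**Lemma 2.**

(a) For every matrix $g$, $\|M^{-1}g^{\otimes n}\|_\infty\le\|g\|_1^n$. In particular, $A_\rho\le M$.

(b) If $n=n_1+n_2$, then $M_n$ commutes with $M_{n_1}\otimes M_{n_2}$, and $M_n\le M_{n_1}\otimes M_{n_2}$.

(c) For $0\le\kappa<1$, $\operatorname{Tr}M^\kappa A_\rho^{1-\kappa}\le C(d,\kappa)$ for all $n$ and $\rho$.

*Proof.* (a) If $x_1\ge\dots\ge x_d$ are the singular values of $g$, then $\|\pi_\lambda(g)\|_\infty=\prod x_i^{\lambda_i}$. By Gibbs' inequality this is at most $\|g\|_1^nm_\lambda$.

(b) The sector projectors are central in the group algebra of $S_n$, so the two operators commute. Suppose $\mathcal U_\lambda$ occurs in $\mathcal U_{\lambda'}\otimes\mathcal U_{\lambda''}$, and take $g=\operatorname{diag}(\lambda/n)$. By (a),
$$m_\lambda=\|\pi_\lambda(g)\|_\infty\le\|\pi_{\lambda'}(g)\|_\infty\|\pi_{\lambda''}(g)\|_\infty\le m_{\lambda'}m_{\lambda''}.$$

(c) Restricting to the support of $\rho$, assume $r_1\ge\dots\ge r_d>0$. Put $x_i=r_i^{1-\kappa}$. The trace equals $\sum f_\lambda m_\lambda^\kappa\chi_\lambda(x)$, where $\chi_\lambda$ is the character of $\mathcal U_\lambda$.

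We bound $\chi_\lambda$ using the Poincaré–Birkhoff–Witt filtration, as in [18]. The space $\mathcal U_\lambda$ is spanned by monomials in the lowering operators $E_{ji}$, $i<j$, applied to the highest weight vector. These operators commute modulo terms of lower degree, and $E_{ji}^{\lambda_i-\lambda_j+1}$ kills that vector. So exponents up to $\lambda_i-\lambda_j$ suffice, and
$$\chi_\lambda(x)\le x^\lambda\prod_{i<j}\min\{\lambda_i-\lambda_j+1,\ (1-x_j/x_i)^{-1}\}.$$

Let $X=nD(\lambda/n\|r)$ and $\Delta_{ij}=\sqrt{nr_i}-\sqrt{nr_j}$. Then $1-x_j/x_i\ge(1-\kappa)\Delta_{ij}/\sqrt{nr_i}$. With (3), the term indexed by $\lambda$ is at most $C\binom n\lambda r^\lambda e^{\kappa X}\prod_{i<j}G_{ij}$, where
$$G_{ij}=\frac{\lambda_i-\lambda_j+1}{\lambda_i+1}\min\Big\{\lambda_i-\lambda_j+1,\ \frac{\sqrt{nr_i}}{\Delta_{ij}}\Big\}.$$
Relative entropy dominates squared Hellinger distance, so $|\sqrt{\lambda_i}-\sqrt{nr_i}|\le\sqrt X$. With $y=1+\sqrt X$, it follows that
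$$\lambda_i-\lambda_j+1\le\sqrt{\lambda_i+1}\,(2\Delta_{ij}+4y).$$
If $\Delta_{ij}\le y$, the first entry of the minimum gives $G_{ij}\le36y^2$. Otherwise the second gives $G_{ij}\le6\sqrt{nr_i/(\lambda_i+1)}\le6y$.

The sum is thus at most $C\,\mathbb E[(1+X)^{d^2}e^{\kappa X}]$ under the multinomial law. Agrawal [19] proved that $\mathbb Ee^{\kappa'X}\le(1-\kappa')^{-(d-1)}$ for $0\le\kappa'<1$. Any $\kappa'\in(\kappa,1)$ completes the proof. ∎

### B. Distribution of the Empirical Relative Entropy

Define the observable $\Lambda$ and its spectral projectors by
$$\Lambda=\log M-\log B,\qquad P_t=\mathbf 1\{\Lambda\ge t\},\qquad Q_t=I-P_t.$$
It is a function of Hayashi's measurement [5], and does not depend on $\rho$. The next lemma plays the role of the empirical entropy estimate in [13].

**Lemma 3.** For each $\rho$ there are random variables $L$ and $R\ge0$ with the following properties. The variable $L$ is a sum of $n$ independent Nussbaum–Szkoła variables, $L+R$ has the law of $\Lambda$ in the state $A_\rho$, and $\mathbb Ee^{\kappa R}=\operatorname{Tr}M^\kappa A_\rho^{1-\kappa}$. Moreover,
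$$\operatorname{Tr}A_\rho(\Lambda-nD)^4\le Cn^2.\tag{4}$$
If $V(\rho)\ge v>0$, then for all $t$,
$$\Big|\operatorname{Tr}A_\rho Q_t-\Phi\Big(\frac{t-nD}{\sqrt{nV}}\Big)\Big|\le\frac C{\sqrt n},\tag{5}$$
$$\mathbb E\big[e^{R/4}\mathbf 1\{t\le L+R<t+1\}\big]\le\frac C{\sqrt n}.\tag{6}$$

*Proof.* Let $n_1=\lfloor n/2\rfloor$, $n_2=n-n_1$ and $M'=M_{n_1}\otimes M_{n_2}$. Measure the commuting operators $A_\rho,M,M'$, with outcomes $a,m,m'$. Then measure $B$, with outcome $s$. Put
$$L=\log(a/s),\qquad R=\log(m/a),\qquad R'=\log(m'/a).$$
Lemma 2 gives $0\le R\le R'$. The first measurement leaves $A_\rho$ unchanged, and $M,M'$ commute with $B$. This gives the stated laws. It also shows that $(L,R')$ is distributed as $(L_1+L_2,R_1+R_2)$, where the pairs $(L_i,R_i)$ are independent and are defined in the same way at blocklengths $n_i$. Inequality (4) follows from Lemma 2(c).

By the Berry–Esseen theorem, $L_i$ falls in any interval of length $\ell$ with probability at most $C(1+\ell)/\sqrt n$. Split according to which $R_i$ is larger, and condition on the corresponding pair:
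$$\mathbb E\big[e^{R/4}\mathbf 1\{|L-t|\le R+1\}\big]\le\sum_{i=1}^2\mathbb E\big[e^{R_i/2}\mathbf 1\{|L_1+L_2-t|\le2R_i+1\}\big]\le\frac C{\sqrt n}\sum_{i=1}^2\mathbb E[e^{R_i/2}(1+R_i)].$$
The last sum is bounded by Lemma 2(c). This proves (6), and also $\mathbb P(L<t\le L+R)\le C/\sqrt n$. The Berry–Esseen theorem for $L$ now gives (5). ∎

### C. Local Mixtures

A *cell* is a set of states within Bures distance $n^{-1/2}$ of a centre. We show that a mixture over one cell costs only a constant factor more than a single state.

**Lemma 4.** Let $0<\kappa\le1/4$ and $A=\sum_i\omega_i\bar A_i$. Here $\omega_i\ge0$, and $\bar A_i$ is a finite mixture of operators $A_\rho$ with $\rho$ in cell $i$. Then
$$\operatorname{Tr}M^\kappa A^{1-\kappa}\le C\sum_i\omega_i^{1-\kappa}.\tag{7}$$
If all these states and centres commute with $\sigma$, and $V\ge v>0$ at the centres, then for all $t$,
$$\operatorname{Tr}M^\kappa A^{1-\kappa}(P_t-P_{t+1})\le\frac C{\sqrt n}\sum_i\omega_i^{1-\kappa}.\tag{8}$$

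*Proof.* Put $p=2(1-\kappa)\ge1$. Let $K=M^{\kappa/p}$ for (7), and $K=M^{\kappa/p}(P_t-P_{t+1})$ for (8). Each left side equals $\operatorname{Tr}(KAK)^{1-\kappa}$. By subadditivity, it suffices to treat one cell with weight one.

Let $g_0$ be the square root of the centre. For $\rho$ in the cell, choose $g$ with $gg^\dagger=\rho$ and $\operatorname{Tr}g_0^\dagger g=F$, the fidelity with the centre. Then $g/F=g_0+z/\sqrt n$, where $z\perp g_0$ and $\|z\|_2^2=n(F^{-2}-1)\le4$. For (8), take all these matrices in the commutant of $\sigma$.

In orthonormal coordinates $z_j$ on the orthogonal complement of $g_0$, expand
$$W(z)=(g_0+z/\sqrt n)^{\otimes n}=\sum_a z^aW_a$$
over multi-indices $a$. Since $|z_j|\le2$, the Cauchy–Schwarz inequality gives
$$A_\rho\le W(z)W(z)^\dagger\le C\sum_a8^{|a|}W_aW_a^\dagger.$$
The right side does not depend on $\rho$, so it also dominates the mixture. Cauchy's integral formula on the torus $|z_j|=8$ gives $\|KW_a\|_p\le8^{-|a|}\sup\|KW(z)\|_p$, the supremum being over that torus. By monotonicity and subadditivity,
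$$\operatorname{Tr}(K\bar AK)^{1-\kappa}\le C\sum_a8^{-(1-\kappa)|a|}\sup\|KW(z)\|_p^p\le C\sup\|KW(z)\|_p^p.$$

On the torus, $W(z)W(z)^\dagger=(1+\|z\|_2^2/n)^nA_\tau$ for a state $\tau$ within $C/\sqrt n$ of the centre, and the scalar factor is bounded. Lemma 2(c) now proves (7). For (8), $\tau$ commutes with $\sigma$ and has $V(\tau)\ge v/2$. Then $\operatorname{Tr}(KA_\tau K)^{1-\kappa}=\mathbb E[e^{\kappa R}\mathbf 1\{t\le L+R<t+1\}]$, and (6) applies. ∎

## V. Achievable Schemes

### A. The Type Size Test

The *Type Size test* is the projector $P_t$. For $\sigma=I$ it keeps the sectors of least empirical entropy. For general $\sigma$, it ranks the parts of each sector by size weighted by $B$. Define
$$\mathcal S_n(\Gamma)=\{\rho\in\mathcal S:J_n(\rho)\ge n\Gamma\}.$$

**Theorem 5.** Let $\Gamma\in(-\log\operatorname{Tr}\sigma,\,-\log\min_ys_y)$ be non-exceptional. For a suitable constant $C_1$, the test $P_t$ with $t=n\Gamma-C_1$ shows that
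$$\beta_n(\mathcal S_n(\Gamma))\le Cn^{(d^2-3)/2}e^{-n\Gamma}.$$

*Proof.* Choose $\delta>0$ so that $[\Gamma-2\delta,\Gamma+2\delta]$ contains no exceptional value. Every state of $\mathcal S_n(\Gamma)$ has $D\ge\Gamma-\delta$ for large $n$. If $D\le\Gamma+\delta$, then $V$ is bounded below, and (5) gives $\operatorname{Tr}A_\rho Q_t\le\epsilon$ for large $C_1$. If $D>\Gamma+\delta$, then (4) gives the same conclusion.

Now split sector $\lambda$ according to the type $\mu$ in the eigenbasis of $\sigma$. The resulting space has dimension $K_{\lambda\mu}f_\lambda$, where $K_{\lambda\mu}$ is the Kostka number. On it, $\Lambda=\log m_\lambda-\sum_y\mu_y\log s_y$. Hence
$$\operatorname{Tr}BP_t=\sum_{\Lambda(\lambda,\mu)\ge t}K_{\lambda\mu}f_\lambda m_\lambda e^{-\Lambda(\lambda,\mu)}.$$
Counting Gelfand–Tsetlin patterns gives $K_{\lambda\mu}\le(n+1)^{(d-1)(d-2)/2}$. Stirling's formula and (3) give $f_\lambda m_\lambda\le C\sqrt n\prod_i(\lambda_i+1)^{-1/2}$.

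Terms with $\Lambda\ge n(\Gamma+\delta)$ contribute at most $e^{-n(\Gamma+\delta)}\operatorname{Tr}M$, which is negligible. It remains to show that, for $t\le x\le n(\Gamma+\delta)$,
$$\sum_{x\le\Lambda(\lambda,\mu)<x+1}\ \prod_i(\lambda_i+1)^{-1/2}\le Cn^{3d/2-3}.\tag{9}$$
Summing a geometric series over unit windows then gives the exponent $\frac{(d-1)(d-2)}2+\frac12+\frac{3d}2-3=\frac{d^2-3}2$.

Suppose first that two of the $s_y$ differ. For each $\lambda$, fixing the other $d-2$ coordinates of $\mu$ leaves $O(1)$ choices in the window. There are therefore $O(n^{d-2})$ choices of $\mu$. Since $\lambda_1\ge n/d$, the sum of the product over all $\lambda$ is $O(n^{d/2-1})$. This proves (9).

Suppose instead that $\sigma$ is scalar. There are $O(n^{d-1})$ choices of $\mu$. In the window, $H(\lambda/n)$ is bounded away from $\log1,\dots,\log d$. By compactness, some rows $i<j$ satisfy $\lambda_j\ge cn$ and $\lambda_i-\lambda_j\ge cn$. Fix this pair and the other $d-2$ rows. Within this range, $nH(\lambda/n)$ increases in $\lambda_j$ with derivative $\log(\lambda_i/\lambda_j)\ge\log(1+c)$. So $O(1)$ choices remain, and the sum over $\lambda$ is $O(n^{-1}n^{(d-2)/2})$. This again proves (9). ∎

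### B. Trimmed Type Size Tests

For a smaller family, $P_t$ accepts many directions that no state uses. We replace it by a test $T\le P_t$.

**Theorem 6.** Let $\Theta_n$ be regular, let $q\ge0$, and put $N^*=\sup_{u\ge1}u^{-q}N_n(u)$. Then
$$\beta_n(\Theta_n)\le C\,N^*e^{-\gamma_n}/\sqrt n.$$

The proof needs two lemmas. The first constructs the shift, which is a collective version of the phase operator of quantum optics.

**Lemma 7.** Let $\mathcal K$ be a compact set of states, none of which commutes with $\sigma$. Let $w$ be the least positive difference between the numbers $\log s_y$. There is a contraction $S:(\mathbb C^d)^{\otimes n}\to(\mathbb C^d)^{\otimes n}\otimes\mathbb C^k$, with $k\le d^2$, that commutes with permutations and satisfies
$$S^\dagger(P_t\otimes I)S\le P_{t+w}\quad\text{for all }t.\tag{10}$$
For each $\rho\in\mathcal K$ there is a unit vector $\xi_\rho\in\mathbb C^k$ with
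$$\|Sv_\rho-v_\rho\otimes\xi_\rho\|_2\le C/\sqrt n.\tag{11}$$

*Proof.* Let $j$ index the pairs $(y,y')$ with $s_{y'}>s_y$. Let $O_j$ be the average of $|e_{y'}\rangle\langle e_y|$ over the $n$ sites. Put $O=\sum_jO_j\otimes|j\rangle$, with polar decomposition $O=S|O|$.

Each $O_j$ commutes with permutations and lowers $\Lambda$ by a fixed amount that is at least $w$. The operator $|O|^2=\sum O_j^\dagger O_j$ commutes with permutations and with $\Lambda$. Thus $(P_t\otimes I)S=(P_t\otimes I)SP_{t+w}$, which gives (10).

Let $z_j=\langle e_y|\rho|e_{y'}\rangle$. Then $|z|\ge c$ on $\mathcal K$. Independence of the sites gives
$$\|(O_j-z_j)v_\rho\|_2\le n^{-1/2},\qquad\|(O_j^\dagger-\bar z_j)v_\rho\|_2\le n^{-1/2}.$$
Since $\|O_j\|_\infty\le1$, it follows that $\|(|O|^2-|z|^2)v_\rho\|_2\le2k/\sqrt n$. Hence $\|(|O|-|z|)v_\rho\|_2\le2k/(|z|\sqrt n)$. Finally,
$$|z|Sv_\rho-v_\rho\otimes z=S(|z|-|O|)v_\rho+(Ov_\rho-v_\rho\otimes z).$$
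This proves (11) with $\xi_\rho=z/|z|$. ∎

**Lemma 8.** Let $\mathcal K$ be as in the definition of regularity. Let $A$ be as in Lemma 4, with all states and centres in $\mathcal K$ and $\sum\omega_i\le1$. For $0<\eta\le1/8$ and all $t$,
$$\operatorname{Tr}(P_tAP_t)^{1-\eta}B^\eta\le\frac{Ce^{-\eta t}}{\sqrt n}\Big(\sum_i\omega_i^{1-2\eta}\Big)^{1/2}.\tag{12}$$

*Proof.* Note that $B^\eta=M^\eta e^{-\eta\Lambda}$. If the states commute with $\sigma$, sum (8) over the windows $[t+j,t+j+1)$ with weights $e^{-\eta(t+j)}$. Then use $\sum\omega_i^{1-\eta}\le(\sum\omega_i^{1-2\eta})^{1/2}$, which follows from Cauchy–Schwarz.

Now suppose that none commutes with $\sigma$. Put $\alpha=1-\eta$ and
$$\Psi(t)=\operatorname{Tr}M^\eta(P_tAP_t)^\alpha,\qquad Z=\operatorname{Tr}M^{2\eta}A^{1-2\eta}.$$
Write $A=\sum_lp_lA_{\rho_l}$, and let $Y$ be the block row with entries $\sqrt{p_l}\,v_{\rho_l}$, so that $YY^\dagger=A$. All operators below preserve the Schur–Weyl sectors. We argue in one sector at a time, where $M$ is a scalar.

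*Step 1: reduction to increments of $\Psi$.* Let $G=Y^\dagger P_tY$ and $u>t$. The tangent inequality for the concave function $\operatorname{Tr}X^\alpha$, on the support of $G$, gives
$$\operatorname{Tr}G^\alpha-\operatorname{Tr}(Y^\dagger P_uY)^\alpha\ge\alpha\operatorname{Tr}G^{\alpha-1}Y^\dagger(P_t-P_u)Y=\alpha\operatorname{Tr}(P_tAP_t)^\alpha(P_t-P_u).$$
Multiplying by $m_\lambda^\eta$ and summing over sectors,
$$\operatorname{Tr}M^\eta(P_tAP_t)^\alpha(P_t-P_u)\le\frac{\Psi(t)-\Psi(u)}\alpha.\tag{13}$$

*Step 2: the increments are small.* Let $X'=(P_t\otimes I)SY$. Let $X$ be the block row with entries $\sqrt{p_l}\,(P_tv_{\rho_l})\otimes\xi_{\rho_l}$. By (11), the sum of $\|X-X'\|_2^2$ over all sectors is at most $C/n$. By (10),
$$\operatorname{Tr}(X'^\dagger X')^\alpha\le\operatorname{Tr}(P_{t+w}AP_{t+w})^\alpha.$$
Also $X^\dagger X=\sum_jE_j^\dagger GE_j$, where $E_j=\bigoplus_l\xi_{\rho_l}(j)I$. This is a unital channel applied to $G$, so
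$$\operatorname{Tr}(X^\dagger X)^\alpha\ge\operatorname{Tr}(P_tAP_t)^\alpha.$$

Let $x_i,x_i'$ be the ordered singular values of $X,X'$. Convexity of $x^{2\alpha}$ and Mirsky's inequality give
$$\sum_i(x_i^{2\alpha}-x_i'^{2\alpha})\le2\sum_ix_i^{2\alpha-1}|x_i-x_i'|\le2\big(\operatorname{Tr}(XX^\dagger)^{1-2\eta}\big)^{1/2}\|X-X'\|_2.$$
Since $XX^\dagger\le P_tAP_t\otimes I$, the trace on the right is at most $k\operatorname{Tr}A^{1-2\eta}$. Multiply by $m_\lambda^\eta$ and sum over sectors using Cauchy–Schwarz. For every $t$, we obtain
$$\Psi(t)-\Psi(t+w)\le C\sqrt{Z/n}.\tag{14}$$

*Step 3: summation.* We have
$$e^{-\eta\Lambda}P_t\le e^{-\eta t}\sum_{j\ge0}e^{-\eta jw}(P_t-P_{t+(j+1)w}).$$
By (13) and (14), the left side of (12) is at most $Ce^{-\eta t}\sqrt{Z/n}\sum_j(j+1)e^{-\eta jw}$. Bounding $Z$ by (7) completes the proof. ∎

*Proof of Theorem 6.* Write $\gamma=\gamma_n$. Call $\rho\in\Theta_n$ *near* if $nD(\rho)\le\gamma+3\delta n$. We first construct a test for the near states.

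*Step 1: cells.* Divide the near states into layers $2^j\le1+J_n-\gamma<2^{j+1}$, for $2^j\le\sqrt n$, and one final layer containing the rest. Assign these layers the values $2^j$ and $\sqrt n$ respectively. A maximal separated subset of each layer partitions it into cells.

Let $u_i$ be the value of the layer containing cell $i$, and write $u(\rho)=u_i$ on that cell. Put $m=\max\{q+1,2d^2\}$. By (P),
$$\sum_iu_i^{-m}\le\sum_{j\ge0}N^*2^{(j+1)q-jm}+Cn^{d^2-m/2}\le CN^*.$$

*Step 2: one test for all near states.* Take $\eta=1/(2m+2)$. Let $\nu$ be any finitely supported probability distribution on the near states, and put $A=\sum\nu(\rho)A_\rho/u(\rho)$. The cell weights are $\omega_i=\nu_i/u_i$. Hölder's inequality gives
$$\sum_i\omega_i^{1-2\eta}\le\Big(\sum_iu_i^{-m}\Big)^{2\eta}\le(CN^*)^{2\eta}.$$

Audenaert et al. [20] proved that, for positive semidefinite $X$ and $X'$,
$$\min_{0\le T\le I}\big[\operatorname{Tr}X(I-T)+\operatorname{Tr}X'T\big]\le\operatorname{Tr}X^{1-\eta}X'^\eta.$$
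Apply this on the range of $P_t$, with $X=P_tAP_t$ and $X'=\zeta e^tBP_t/N^*$, where $\zeta>0$ is a constant. Lemma 8 gives
$$\min_{0\le T\le P_t}\Big[\operatorname{Tr}A(P_t-T)+\frac{\zeta e^t}{N^*}\operatorname{Tr}BT\Big]\le\frac{C_0\zeta^\eta}{\sqrt n},$$
with $C_0$ independent of $\nu$, $t$ and $\zeta$. The bracket is affine in $T$ and in $\nu$, and $T$ ranges over a compact convex set. By the minimax theorem, a single $T_1\le P_t$ satisfies
$$\operatorname{Tr}A_\rho(P_t-T_1)\le\frac{C_0\zeta^\eta u(\rho)}{\sqrt n}\ \text{ for all near }\rho,\qquad\operatorname{Tr}BT_1\le\frac{C_0\zeta^{\eta-1}N^*e^{-t}}{\sqrt n}.\tag{15}$$

Take $t=\gamma-C_1$ with $C_1\ge1$. By (5), for $n\ge C_1^2$,
$$\operatorname{Tr}A_\rho Q_t\le\epsilon-\frac{c\min\{J_n(\rho)-\gamma+C_1,\sqrt n\}-C}{\sqrt n}\le\epsilon-\frac{c\,(u(\rho)+C_1)/2-C}{\sqrt n}.$$
Choose $\zeta$ so that $C_0\zeta^\eta\le c/2$. For every near state, we then have
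$$\operatorname{Tr}A_\rho(I-T_1)\le\epsilon-(cC_1/2-C)/\sqrt n.\tag{16}$$

*Step 3: the remaining states.* Let $T$ be the average of $T_\tau=P_\tau+Q_\tau T_1Q_\tau$ over $\tau$ uniform in $[\gamma+\delta n,\gamma+2\delta n]$. Then $I-T_\tau=Q_\tau(I-T_1)Q_\tau$.

A state that is not near has error at most $\operatorname{Tr}A_\rho Q_\tau=O(n^{-2})$, by (4). For a near state,
$$\operatorname{Tr}A_\rho(I-T_\tau)\le\operatorname{Tr}A_\rho(I-T_1)+2\min\{\|P_\tau v_\rho\|_2,\|Q_\tau v_\rho\|_2\}.$$
By (4), the minimum is at most $\min\{1,Cn/(\tau-nD)^2\}$, whose average over $\tau$ is $O(n^{-1/2})$. Taking $C_1$ large in (16) absorbs this loss, so $T$ is feasible. Finally,
$$\operatorname{Tr}BT\le\operatorname{Tr}BT_1+e^{-\gamma-\delta n}\operatorname{Tr}M,$$
and (15) completes the proof. ∎

## VI. Converse Results

A test must reserve separate room for each distinguishable state at the critical level. Following [13], we express this by testing a mixture of those states. No assumption on rank or commutation is needed.

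### A. A Finite Blocklength Bound

**Theorem 9.** Let $\bar A$ be a finite mixture of the operators $A_\rho$, $\rho\in\Theta$. If $p=\operatorname{Tr}\bar AQ_t>\epsilon$, then
$$\beta_n(\Theta)\ge\frac{(p-\epsilon)^2}{4\operatorname{Tr}B^{-1}Q_t\bar A^2}.$$

*Proof.* For a feasible $T$, write $p=\operatorname{Tr}\bar AQ_t(I-T)+\operatorname{Tr}\bar AQ_tT$. Apply Cauchy–Schwarz to each term, using $T^2\le T$ and $(I-T)^2\le I-T$:
$$p\le\sqrt{p\epsilon}+\|\bar AQ_tB^{-1/2}\|_2\sqrt{\operatorname{Tr}BT}.$$
The result follows because $p-\sqrt{p\epsilon}\ge(p-\epsilon)/2$. ∎

### B. Mixtures over a Level Set

**Theorem 10.** Let $\rho_1,\dots,\rho_N$ be separated, with $V(\rho_i)\ge v>0$ and $J_n(\rho_i)\le\gamma$. Then
$$\beta_n(\{\rho_1,\dots,\rho_N\})\ge c\,Ne^{-\gamma}/\sqrt n.$$

*Proof.* Write $A_i,v_i$ for $A_{\rho_i},v_{\rho_i}$. Let $\bar A=N^{-1}\sum A_i$ and $t=\gamma+C_1$. For large $C_1$, (5) gives $p\ge\epsilon+n^{-1/2}$.

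Put $G=e^\Lambda Q_t$, so that $B^{-1}Q_t=GM^{-1}$. Summing (6) over unit windows gives $\operatorname{Tr}GA_i\le Ce^t/\sqrt n$. Lemma 2(a), with $g=\sqrt{\rho_i}\sqrt{\rho_j}$, now yields
$$|\operatorname{Tr}GM^{-1}A_iA_j|=\big|\operatorname{Tr}(G^{1/2}v_i)(M^{-1}v_iv_j)(v_jG^{1/2})\big|\le\frac{Ce^t}{\sqrt n}F(\rho_i,\rho_j)^n.$$
Since $F^n\le e^{-nb^2/2}$, fact (P) gives $\sum_jF(\rho_i,\rho_j)^n\le C$. Hence $\operatorname{Tr}B^{-1}Q_t\bar A^2\le Ce^t/(N\sqrt n)$, and Theorem 9 applies. ∎

### C. Optimal Third-Order Terms

Theorems 6 and 10 together give (2).

**Corollary 11.** Let $\Theta_n$ be regular. Suppose that, for some fixed $q$, $N_n(u)\le Cu^qN_n(1)$ for all $u\ge1$. Then
$$-\log\beta_n(\Theta_n)=\gamma_n+\tfrac12\log n-\log N_n(1)+O(1).$$

**Corollary 12.**

(a) For $\Gamma$ as in Theorem 5,
$$-\log\beta_n(\mathcal S_n(\Gamma))=n\Gamma-\frac{d^2-3}2\log n+O(1).$$

(b) Let $\Theta$ be a compact smooth $k$-dimensional submanifold of the positive definite states, possibly with boundary. Suppose the level set $\{\rho\in\Theta:D=\Gamma\}$ contains an interior point of $\Theta$, and that $V>0$ and $D|_\Theta$ has nonzero differential at each of its points. Suppose also that no state of the level set commutes with $\sigma$, or that all states of $\Theta$ do. Then
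$$-\log\beta_n(\Theta\cap\mathcal S_n(\Gamma))=n\Gamma-\frac{k-2}2\log n+O(1).$$

*Proof.* (b) Near an interior point of the level set, take coordinates $(D,\theta)$ with $\theta\in\mathbb R^{k-1}$. For each $\theta$ in a small cube, the intermediate value theorem gives a state with $J_n=n\Gamma$. Bures and Euclidean distances are comparable there. A grid in $\theta$ therefore gives $cn^{(k-1)/2}$ separated states, and $\gamma_n=n\Gamma$.

Conversely, the states counted by $N_n(u)$ satisfy $|D-\Gamma|\le C/\sqrt n+u/n$. Covering the level set by finitely many such charts gives $N_n(u)\le Cu\,n^{(k-1)/2}$. The families are regular, so Corollary 11 applies.

(a) By continuity, some positive definite $\rho_0$ has $D(\rho_0)=\Gamma$. Since $\Gamma$ is not exceptional, $V(\rho_0)>0$. The differential of $D$ at $\rho_0$ is nonzero, because $\log\rho_0-\log\sigma$ is not scalar. The grid above, with $k=d^2-1$, gives $cn^{(d^2-2)/2}$ separated states with $J_n=n\Gamma$. Theorem 10 then matches Theorem 5. ∎

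Finally, we treat the family considered in [9]. For $d\ge3$, its members on the critical level differ in varentropy, and only those near the largest value contribute.

**Corollary 13.** Let $\epsilon<1/2$, and let $h\in(0,\log d)$ not be the logarithm of an integer. Let $x\in(0,1-1/d)$ be such that the spectrum $r^*=(1-x,\frac x{d-1},\dots,\frac x{d-1})$ has entropy $h$. Put $V^*=x(1-x)\log^2\frac{(1-x)(d-1)}x$. Then
$$\log m_n(\{\rho:H(\rho)\le h\})=nh+\sqrt{nV^*}\,\Phi^{-1}(1-\epsilon)+\frac{d^2+2d-6}4\log n+O(1).$$

*Proof.* Take $\sigma=I$, so that the family is regular. We first maximize $\sum r_i\log^2r_i$ over spectra of entropy $h$; see [21] for related calculations.

No such spectrum is uniform on its support. A maximizer has full support, since giving mass $y$ to an empty coordinate gains $y\log^2y$, while restoring the two constraints costs $O(y|\log y|)$. The Lagrange conditions make every $\log r_i$ a root of one monic quadratic, so the $r_i$ take exactly two values.

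The Hessian of the Lagrangian is diagonal. Its entries are positive at the larger value and negative at the smaller. The larger value must therefore be simple, and the maximizer is $r^*$, with varentropy $V^*$. The tangent space of the constraints consists of zero-sum changes of the small entries, so the maximum is nondegenerate.

Near the unitary orbit of $r^*$, describe a state by three sets of coordinates:

- its top eigenvector, which has $2d-2$ real coordinates;
- the entropy deficit $y=h-H\ge0$;
- the traceless part $X$ of its restriction to the other eigenvectors, which has $d^2-2d$ real coordinates.

At $y=0$, the difference $V^*-V$ is comparable to $\|X\|_2^2$, and varying $y$ changes it by $O(y)$. So in this neighbourhood,
$$J_n+nh+\sqrt{nV^*}\,\Phi^{-1}(1-\epsilon)\asymp ny+\sqrt n\,\|X\|_2^2.$$
Outside it, the left side is at least $c\sqrt n$ by compactness. Thus $\gamma_n=-nh-\sqrt{nV^*}\,\Phi^{-1}(1-\epsilon)$, and for $1\le u\le c\sqrt n$,
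$$N_n(u)\asymp n^{d-1}(u\sqrt n)^{(d^2-2d)/2}.$$
For larger $u$, fact (P) gives $N_n(u)\le Cu^{2d^2}$. Corollary 11 applies with $N_n(1)\asymp n^{(d^2+2d-4)/4}$, and Theorem 1 completes the proof. ∎

## VII. Concluding Remarks

We have determined the third-order term of the quantum Sanov problem, and of universal quantum source coding, with a bounded remainder. The Type Size test is optimal to this order when all states are allowed. A trimmed version is optimal for regular families with polynomially growing packing numbers.

Some cases are not settled here. Apart from the full state space, our achievability proof does not cover families that contain both commuting and noncommuting states at the critical level, although the converse does. Exceptional levels and the constant term also remain open. Composite alternatives and sources with memory are natural next problems.
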